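# Universal Denoising via Source Modeling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-causal estimation of a discrete signal of unknown law, observed through a known memoryless channel whose matrix is positive and invertible. We show that a model of the clean signal that attains the optimal likelihood rate on the noisy data also denoises optimally. Precisely, for every stationary source or random field, the Bayes denoiser of a wrong model is asymptotically optimal whenever the relative entropy between the true and modeled noisy signals is $o(n)$. Thus every universal probability assignment on the clean signal gives a universal denoiser, as does maximum-likelihood hidden Markov modeling followed by the forward–backward recursions. The proof is a finite-sample inequality with an optimal square-root dependence on relative entropy. It also characterizes the non-stationary sources for which the conclusion holds. The conclusion fails for models placed directly on the noisy signal, and for the erasure channel. We extend the inequality to Gaussian noise and to Bayesian prediction.

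## 1 Introduction

In *denoising*, each component of a signal $X^n$ is estimated from the whole output $Z^n$ of a discrete memoryless channel (DMC). The DUDE [17] attains the optimal distribution-dependent performance without knowing the source, by counting two-sided contexts. A more common approach in practice is to choose a probability model of the clean signal by its likelihood and then apply Bayes' rule as if the model were true. We ask whether a good likelihood is enough to justify this.

For *filtering*, where only the past and present of $Z^n$ may be used, the answer is yes. The chain rule splits the relative entropy $D_n$ between the true and modeled noisy signals into one-step prediction errors, and these control the excess loss. Moon and Weissman [11] used this argument to prove that maximum-likelihood (ML) hidden Markov models give universal filters. Another approach models the noisy signal directly and then inverts the channel [18]. Moon and Weissman list the extension of their scheme to denoising as a future direction.

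The difficulty is that denoising requires the law of $Z_i$ given *all* other outputs, and these laws obey no chain rule. The known results stop short in the following ways.

- Verdú and Weissman [15] bound the excess loss by the *erasure divergence*, which compares two-sided conditional laws. For general distributions it is not controlled by relative entropy. Methods for building two-sided models are studied in [21].
- Yan, Jeong, Sagan and Weissman [20] bound the excess loss with lookahead $\ell$ by a multiple of $\sqrt{(\ell+1)D_n/n}$. This is vacuous for unlimited lookahead. They leave open both growing lookahead and the relation to erasure divergence.
- Verdú [14] expresses $D_n$ as an integral of excess mean squared errors over noisier Gaussian channels; see also [1]. The integral does not bound the error at the actual noise level. Such bounds are known for scalar Gaussian mixtures [10, 5].
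- Donoho [8] showed that a denoiser based on minimum description length behaves like a single draw from the posterior, which is suboptimal; see also [16]. Baron [2] proposed using the posterior mean under a universal prior. We know of no earlier proof that this mean is optimal for every such prior.

We prove that $D_n=o(n)$ suffices for optimal denoising of every stationary source, in any dimension. No ergodicity, mixing or positivity is required of the source. The model is arbitrary: it need not be stationary or have finite memory. What matters is that it describes the *clean* signal and reaches the data through the channel. The two approaches that are interchangeable for filtering therefore separate for denoising. The one in [11] always works, whereas channel inversion can fail even with $D_n=O(1)$. This settles the question of [20] for unlimited lookahead.

Section 2 fixes notation and Section 3 formulates the problem. Section 4 states and proves the main theorem. Section 5 shows its limits, Section 6 gives the extensions, and Section 7 concludes. The remaining proofs are in the appendices.

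## 2 Notation and preliminaries

### 2-A General notation

The clean and noisy alphabets $\mathcal A$ and $\mathcal Z$ are finite, and logarithms are natural. Unless stated otherwise, the channel matrix $\Pi$ has positive entries and linearly independent rows. For $\mathcal Z=\mathcal A$ this is the assumption of [11]. Let $\Pi_{\min}$ be the smallest entry, and put
$$B=\max_{x,x',y}\frac{\Pi(x,y)}{\Pi(x',y)} .$$
Let $K$ be a constant such that $\|v\|_1\le K\|v\Pi\|_1$ for all row vectors $v$.

We write $X=X^n$ and $Z=Z^n$. For $T\subseteq\{1,\dots,n\}$, $Z_T$ denotes the outputs indexed by $T$ and $Z_{-T}$ the others. We abbreviate $Z_{-\{i\}}$ to $Z_{-i}$.

The true law of $X$ is $P$, and a *model* is any law $Q$ on $\mathcal A^n$. The same letters denote the joint laws of $(X,Z)$ obtained through $\Pi$. Their output marginals are $P_Z$ and $Q_Z$, and
$$D_n=D(P_Z\|Q_Z).$$
Unmarked expectations, entropies and mutual informations are under $P$.

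### 2-B Two-sided predictors

The true and modeled two-sided predictors are
$$a_i(y)=P(Z_i=y\mid Z_{-i}),\qquad b_i(y)=Q(Z_i=y\mid Z_{-i}).$$
We measure their distance by
$$\chi(P,Q)=\frac1n\sum_{i=1}^n E\sum_y\frac{(a_i(y)-b_i(y))^2}{b_i(y)} .$$
This dominates the normalized erasure divergence $\frac1n\sum_iE\,D(a_i\|b_i)$.

Any conditional law of $Z_i$ given other outputs is a mixture of rows of $\Pi$. The ratio of two such laws therefore lies in $[1/B,B]$. In particular $\chi\le B$.

### 2-C Stable sources

A random set $T$ of indices is *$t$-uniform* if it is independent of the signal and contains each index with probability $t\in(0,1]$. Define
$$\omega(T)=\frac1{tn}\,E_T\sum_{i\in T}I(Z_i;Z_{T\setminus\{i\}}\mid Z_{-T}),$$
where the mutual information is computed for each realization of $T$. This is the average information about one output that is lost by hiding the rest of $T$.

When the indices enter $T$ independently, we write $\omega_n(t)$ for $\omega(T)$. In that case
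$$\omega_n(t)=\frac1n\sum_{i=1}^nE_T\,I\big(Z_i;Z_{T\setminus\{i\}}\mid Z_{-(T\cup\{i\})}\big).\tag{1}$$

**Definition 1.** A sequence of laws $P_n$ on $\mathcal A^n$ is *stable* if $\omega_n(t_n)\to0$ whenever $t_n\to0$.

## 3 The universal denoising problem

Fix a loss $\Lambda(x,\hat x)\in[0,\Lambda_{\max}]$, continuous on a compact reconstruction alphabet. A denoiser maps $Z$ to $(\hat X_1,\dots,\hat X_n)$ and is judged by $\frac1n\sum_iE\,\Lambda(X_i,\hat X_i)$. The optimal denoiser uses a Bayes response to $P(X_i\in\cdot\mid Z)$ at each $i$. A sequence of denoisers is *universal* if its expected loss exceeds the optimum by $o(1)$ for every stationary source.

Suppose that Bayes responses to $Q(X_i\in\cdot\mid Z)$ are used instead, with ties broken arbitrarily. Let $\mathcal E(P,Q)$ be the resulting excess loss, and put
$$\Delta(P,Q)=\frac1n\sum_{i=1}^nE\,\big\|P(X_i\in\cdot\mid Z)-Q(X_i\in\cdot\mid Z)\big\|_1^2 .$$
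If $\hat x_p$ and $\hat x_q$ are Bayes responses to $p$ and $q$, then
$$\sum_xp(x)\big[\Lambda(x,\hat x_q)-\Lambda(x,\hat x_p)\big]\le\sum_x(p-q)(x)\big[\Lambda(x,\hat x_q)-\Lambda(x,\hat x_p)\big]\le\Lambda_{\max}\|p-q\|_1 .$$
Hence
$$\mathcal E(P,Q)\le\Lambda_{\max}\sqrt{\Delta(P,Q)}.\tag{2}$$
For squared error on $\mathcal A=\{0,1\}$, with reconstructions in $[0,1]$, we have $\mathcal E=\Delta/4$. So $\Delta\to0$ gives optimality for all losses at once.

## 4 Universal denoising based on source modeling

### 4-A The denoiser and the main theorem

Given a model $Q$, the *$Q$-denoiser* applies a Bayes response to $Q(X_i\in\cdot\mid Z^n)$ at every position. It uses no window, randomization or tuning parameter.

To cover images as well as sequences, consider a stationary field on $\mathbb Z^d$, observed on a cube with $n$ sites. Let $W_L=\{-L+1,\dots,L-1\}^d\setminus\{0\}$ and
$$\gamma(L)=H(Z_0\mid Z_{W_L})-H(Z_0\mid Z_{\mathbb Z^d\setminus\{0\}}).$$
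By martingale convergence, $\gamma(L)\downarrow0$.

**Theorem 1.**

**(a)** *For all laws $P,Q$ on $\mathcal A^n$ and every $t$-uniform set $T$,*
$$\chi(P,Q)\le 2B\,\omega(T)+B\sqrt{\frac{2D_n}{tn}},\qquad \Delta(P,Q)\le4B^2K^2\,\chi(P,Q).\tag{3}$$

**(b)** *A sequence $(P_n)$ is stable if and only if $\Delta(P_n,Q_n)\to0$ for every sequence of models $(Q_n)$ with $D_n=o(n)$.*

**(c)** *Every stationary source on $\mathbb Z^d$ is stable. Moreover, if $\limsup D_n/n\le\varepsilon$, then for every $L\ge1$,*
$$\limsup_{n\to\infty}\chi(P,Q_n)\le2B\gamma(L)+B\sqrt{2L^d\varepsilon}.\tag{4}$$
*In particular, $D_n=o(n)$ implies $\mathcal E(P,Q_n)\to0$ for every loss.*

Call $(Q_n)$ a *universal probability assignment* if $D(P_{X^n}\|Q_n)=o(n)$ for every stationary source. Examples include mixtures over Markov chains of all orders [13], context-tree weighting of unbounded depth [19], and priors based on Kolmogorov complexity. Data processing gives $D_n\le D(P_{X^n}\|Q_n)$, so the following is immediate.

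**Corollary 1.** *For every universal probability assignment $(Q_n)$, the $Q_n$-denoisers are universal, for every loss.*

The theorem also applies to the fitted models of [11]. Let $\Theta_k$ be the stationary Markov laws of order $k$ on $\mathcal A$ whose transition probabilities are at least $\delta_k>0$. As in [11], suppose that $P$ is stationary and ergodic and that its order-$k$ conditional probabilities are at least $\delta_k$. Take $m=m_n\to\infty$ with $m=o(n)$, and let $\hat Q$ maximize $Q_Z(Z^m)$ over $\Theta_k$. The $\hat Q$-denoiser is computed by running the forward–backward recursions on $Z^n$.

**Corollary 2.** *The expected excess loss of the $\hat Q$-denoiser tends to zero as $n\to\infty$ and then $k\to\infty$.*

### 4-B Intuition and proof sketch

Draw $X'$ from the model's posterior, given the real data $Z$. The law of $(X',Z)$ is at relative entropy exactly $D_n$ from the model's joint law. When $D_n=o(n)$, the data therefore look like a channel output with input $X'$. Observations of this kind underlie [8, 16].

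This alone describes only a posterior *sample*. It does not appear to exclude a posterior that puts almost all its mass on one plausible but wrong signal.

To exclude this, we test the noise with a particular statistic, $c(Z_i)/\Pi(X'_i,Z_i)$, where $c$ is a probability vector. It has three properties.

1. Under the model its mean is $1$.
2. Its posterior mean is $c(Z_i)/b_i(Z_i)$. This is the harmonic-mean identity used in Bayesian cross-validation [9].
3. Under the true law its mean is therefore $E\sum_y a_i(y)c(y)/b_i(y)$. For $c=a_i$, this exceeds $1$ by exactly the expected $\chi^2$-distance between $a_i$ and $b_i$.

An overconfident model thus produces a deviation in a sum to which concentration applies. The terms of this sum must be conditionally independent, so $c$ may not look at the other positions being tested. We therefore test only a sparse set $T$ and compute $c$ from $Z_{-T}$. The price of replacing $a_i$ by this $c$ is $\omega(T)$.

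### 4-C Proof of the theorem

We use three lemmas. The first passes between predictors and posteriors, the second is a standard change of measure, and the third is the main step.

**Lemma 1.** $\dfrac{\Pi_{\min}}{4B^2}\,\chi\le\Delta\le4B^2K^2\chi$.

*Proof.* Let $\alpha=P(X_i\in\cdot\mid Z_{-i})$ and $\beta=Q(X_i\in\cdot\mid Z_{-i})$. Then $a_i=\alpha\Pi$ and $b_i=\beta\Pi$, so
$$\|a_i-b_i\|_1\le\|\alpha-\beta\|_1\le K\|a_i-b_i\|_1 .$$

The posteriors given $Z$ are obtained by multiplying $\alpha$ and $\beta$ by $w=\Pi(\cdot,Z_i)$ and normalizing. Since $\max w/\min w\le B$,
$$\left\|\frac{\alpha w}{\langle\alpha,w\rangle}-\frac{\beta w}{\langle\beta,w\rangle}\right\|_1\le\frac{2\|(\alpha-\beta)w\|_1}{\langle\alpha,w\rangle}\le2B\|\alpha-\beta\|_1 .$$
The inverse operation has the same form with weight $1/w$, and obeys the same bound. Finally,
$$\|a_i-b_i\|_1^2\le\sum_y\frac{(a_i(y)-b_i(y))^2}{b_i(y)}\le\frac{\|a_i-b_i\|_1^2}{\Pi_{\min}} .$$
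Combining these inequalities proves the lemma. ∎

**Lemma 2.** *If $E_\mu e^{\lambda S}\le e^{\lambda^2v/2}$ for all $\lambda>0$, then $E_\nu S\le\sqrt{2vD(\nu\|\mu)}$.*

*Proof.* The Donsker–Varadhan inequality gives $\lambda E_\nu S\le D(\nu\|\mu)+\lambda^2v/2$. Optimize over $\lambda$. ∎

**Lemma 3.** *Fix a set $T$. For each $i\in T$, let $c_i$ be a mixture of rows of $\Pi$ that depends only on $Z_{-T}$. Then*
$$\sum_{i\in T}E\left[\sum_y\frac{a_i(y)c_i(y)}{b_i(y)}-1\right]\le B\sqrt{\frac{|T|D_n}{2}} .$$

*Proof.* Define a joint law and a statistic by
$$R(x,z)=P_Z(z)\,Q(x\mid z),\qquad S(x,z)=\sum_{i\in T}\left[\frac{c_i(z_i)}{\Pi(x_i,z_i)}-1\right].$$
The laws $R$ and $Q$ have the same conditional law of $x$ given $z$. Hence $D(R\|Q)=D_n$.

Under $Q$, condition on $(X,Z_{-T})$. The vectors $c_i$ are then fixed, and the $Z_i$, $i\in T$, are independent with laws $\Pi(X_i,\cdot)$. Each ratio $c_i(Z_i)/\Pi(X_i,Z_i)$ lies in $[0,B]$ and has mean $\sum_yc_i(y)=1$. Hoeffding's lemma gives $E_Qe^{\lambda S}\le e^{\lambda^2|T|B^2/8}$. By Lemma 2,
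$$E_RS\le B\sqrt{|T|D_n/2}.$$

It remains to compute $E_RS$. For every $z$,
$$\sum_x\frac{Q(x\mid z)}{\Pi(x_i,z_i)}=\frac{\sum_xQ(x)\prod_{j\ne i}\Pi(x_j,z_j)}{Q_Z(z)}=\frac{Q_Z(z_{-i})}{Q_Z(z)}=\frac1{b_i(z_i)} .$$
Both $b_i$ and $c_i$ are functions of $Z_{-i}$. Under $P$, the conditional law of $Z_i$ given $Z_{-i}$ is $a_i$. Therefore
$$E_RS=\sum_{i\in T}E\left[\frac{c_i(Z_i)}{b_i(Z_i)}-1\right]=\sum_{i\in T}E\left[\sum_y\frac{a_i(y)c_i(y)}{b_i(y)}-1\right].\tag{5}$$
This proves the lemma. ∎

**Proof of Theorem 1.**

*Part (a).* For a positive probability vector $b$, write $\langle u,v\rangle_b=\sum_yu(y)v(y)/b(y)$. For probability vectors $a$ and $c$,
$$\langle a-b,c-b\rangle_b=\sum_y\frac{a(y)c(y)}{b(y)}-1 .$$
Expanding $\|a-c\|_b^2$ and dropping the term $\|c-b\|_b^2$ gives
$$\|a-b\|_b^2\le\|a-c\|_b^2+2\langle a-b,c-b\rangle_b.\tag{6}$$
If $a,b,c$ are mixtures of rows of $\Pi$, then $\max(a,c)\le Bb$ pointwise. Together with $u\log u-u+1\ge(u-1)^2/(2\max(u,1))$, this yields
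$$\|a-c\|_b^2\le B\sum_y\frac{(a(y)-c(y))^2}{\max(a(y),c(y))}\le2B\,D(a\|c).\tag{7}$$

Fix a realization of $T$ and take $c_i=P(Z_i\in\cdot\mid Z_{-T})$. Then $E\,D(a_i\|c_i)=I(Z_i;Z_{T\setminus\{i\}}\mid Z_{-T})$. By (6), (7) and Lemma 3,
$$\sum_{i\in T}E\|a_i-b_i\|_{b_i}^2\le2B\sum_{i\in T}I(Z_i;Z_{T\setminus\{i\}}\mid Z_{-T})+B\sqrt{2|T|D_n}.$$
Now average over $T$. The left side becomes $tn\chi$, and $E_T\sqrt{|T|}\le\sqrt{tn}$. This proves the first inequality in (3). The second is Lemma 1.

*Part (b).* Suppose $(P_n)$ is stable and $D_n=o(n)$. Apply (a) with independent selection at rate $t_n=\sqrt{D_n/n}+1/n$. Both terms in (3) tend to zero.

Conversely, suppose $t_n\to0$ and $\omega_n(t_n)\ge c>0$ along a subsequence. For a set $T$, define a model $Q^T$ as follows: $X_{-T}$ has its true law, and $X_T$ is independent of it and uniform. The output ratio satisfies $P_Z/Q^T_Z\le B^{|T|}$, so
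$$D(P_Z\|Q^T_Z)\le|T|\log B .$$
For $i\notin T$, the predictor of this model is $b_i=P(Z_i\in\cdot\mid Z_{-(T\cup\{i\})})$.

Draw $T$ by independent selection at rate $t_n$. Since the $\chi^2$-distance dominates relative entropy, (1) gives
$$E_T\,\chi(P_n,Q^T)\ge(1-t_n)\,\omega_n(t_n)\ge c/2$$
for large $n$ in the subsequence. As $\chi\le B$, we have $\chi(P_n,Q^T)\ge c/4$ with probability at least $c/(4B)$. By Markov's inequality, $|T|\le n\sqrt{t_n}$ with probability tending to one.

Choose $T$ with both properties and put $Q_n=Q^T$. For all other $n$, put $Q_n=P_n$. Then $D_n=o(n)$, while $\Delta(P_n,Q_n)\not\to0$ by Lemma 1.

*Part (c).* Fix $L$. Call a site $i$ *interior* if $i+W_L$ lies in the observed cube. All but $o(n)$ sites are interior. If $i$ is interior and $T$ does not meet $i+W_L$, stationarity gives
$$I\big(Z_i;Z_{T\setminus\{i\}}\mid Z_{-(T\cup\{i\})}\big)=H\big(Z_i\mid Z_{-(T\cup\{i\})}\big)-H(Z_i\mid Z_{-i})\le\gamma(L).\tag{8}$$
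In every case this information is at most $\log|\mathcal Z|$. Hence
$$\omega_n(t)\le\gamma(L)+(2L)^d\,t\log|\mathcal Z|+o(1),$$
where the last term does not depend on $t$. Since $L$ is arbitrary, the source is stable.

For (4), let $T$ be the intersection of the cube with a uniformly chosen coset of $(L\mathbb Z)^d$. This set is $L^{-d}$-uniform. If $i\in T$, then $T$ does not meet $i+W_L$. So (8) gives $\omega(T)\le\gamma(L)+o(1)$, and (4) follows from (a). The last assertion follows from (b) and (2). ∎

Corollary 2 is proved in Appendix 1.

## 5 Limits of the theorem

Part (b) shows that stability cannot be dropped. An example of an unstable sequence is the uniform law on a capacity-achieving code for the binary symmetric channel. The i.i.d. uniform model then has $D_n=o(n)$, but only the true law can decode.

The next theorem shows that the square root in (3) is optimal, that the model must describe the clean signal, and that positivity of $\Pi$ cannot simply be omitted. Write $\mathrm{kl}$ for binary relative entropy.

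**Theorem 2.** *Let $P$ be the i.i.d. uniform binary source.*

**(a)** *Consider the binary symmetric channel with crossover probability $\delta\in(0,1/2)$. Let $\delta<d_0<1/2$ and $\kappa=(1-2\delta)/(2\delta(1-\delta))$. Every model with $D_n/n\le\mathrm{kl}(d_0\|\delta)$ has $\chi\le\kappa(d_0-\delta)$. There are models with*
$$D_n/n\to\mathrm{kl}(d_0\|\delta),\qquad\chi\to\kappa(d_0-\delta).$$

**(b)** *For the same channel, there is a universal probability assignment $(G_n)$ on noisy sequences with $D(P_Z\|G_n)=O(1)$, whose channel-inversion denoiser has error rate tending to $1/2$. The optimal error rate is $\delta$.*

**(c)** *For the binary erasure channel with erasure probability $1/2$, there are models with $D_n=O(n^{2/3})$ whose excess squared error stays bounded away from zero.*

The channel-inversion denoiser in (b) is the rule of [20] with unlimited lookahead. It forms $G_n(Z_i\in\cdot\mid Z_{-i})\,\Pi^{-1}$, multiplies this vector by $\Pi(\cdot,Z_i)$, and takes a Bayes response.

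In (a), $\mathrm{kl}(d_0\|\delta)$ is of order $(d_0-\delta)^2$ as $d_0\downarrow\delta$. By Lemma 1, the worst excess squared error at a small relative entropy rate $\varepsilon$ is therefore of exact order $\sqrt\varepsilon$. For a stationary sequence with exponentially decaying $\gamma(L)$, (4) gives the nearly matching bound $O(\sqrt{\varepsilon\log(1/\varepsilon)})$.

Theorem 2 is proved in Appendix 2.

## 6 Extension: Gaussian noise and Bayesian prediction

### 6-A Gaussian noise

Let $Z=X+\sigma\xi$, where $\xi$ is standard Gaussian in $\mathbb R^n$. Let $P$ and $Q$ be arbitrary laws of $X$, with posterior means $m_P(Z)$ and $m_Q(Z)$. Write $\operatorname{mmse}_n(s)$ for the minimum mean squared error per coordinate under $P$ at noise variance $s$.

**Theorem 3.** *If $\varepsilon=D_n/n\le1$, then for every $t\in(0,1]$,*
$$\frac1nE\|m_Q(Z)-m_P(Z)\|^2\le\operatorname{mmse}_n\big(\sigma^2(1+t)\big)-\operatorname{mmse}_n(\sigma^2)+\sigma^2\left(t+14\sqrt{\varepsilon/t}\right).\tag{9}$$
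*If the source is stationary with finite variance and $D_n=o(n)$, the left side tends to zero.*

The left side of (9) is the excess mean squared error of the $Q$-denoiser. The constants do not depend on the dimension or on the two laws. In particular, the posterior mean under any universal probability assignment attains the Bayes error for every stationary finite-alphabet source, at every noise level. The proof is in Appendix 3.

### 6-B Bayesian prediction

The proof of the first inequality in (3) uses only conditional independence of the observations and the ratio bound $B$. It therefore applies verbatim, with integrals in place of sums, in the following setting. The $Z_i$ are independent given a parameter $\theta$, with densities satisfying $f_{i,\theta}\le Bf_{i,\theta'}$ for all $\theta,\theta'$. The laws $P$ and $Q$ are arbitrary laws of $\theta$.

**Corollary 3.** *Let $\{f_\theta\}$ be a measurable family of densities with $f_\theta\le Bf_{\theta'}$ for all $\theta,\theta'$. Let the data be i.i.d. with density $f_0$ in this family, and let $\hat f_{n-1}$ be the posterior mean density after $n-1$ observations under a prior $Q$. For every $r>0$,*
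$$E\int\frac{(f_0-\hat f_{n-1})^2}{\hat f_{n-1}}\le B\sqrt{2r+\frac2n\log\frac1{Q\{\theta:D(f_0\|f_\theta)\le r\}}}.$$

*Proof.* Let $P$ be the point mass at $f_0$, and let $T$ contain all indices. Then $\omega(T)=0$, and by exchangeability the left side equals $\chi(P,Q)$. Restrict the prior to $A=\{\theta:D(f_0\|f_\theta)\le r\}$ and apply Jensen's inequality to get $D_n\le nr+\log(1/Q(A))$. Now use (3). ∎

For such families, positive prior mass on every relative entropy neighborhood of $f_0$ makes the posterior mean consistent in $L^1$. The classical chain-rule bound [3] concerns an average of the predictive densities over sample sizes, whereas Corollary 3 concerns the last one. For general families, the same prior mass condition does not make the posterior itself consistent in Hellinger distance [4].

## 7 Conclusion and future work

For a positive invertible DMC and a stationary source, a model of the clean signal with vanishing relative entropy rate on the noisy data yields an optimal denoiser. For arbitrary sources, this implication holds exactly under stability. Universal source coding and ML hidden Markov modeling can therefore be used for denoising with full two-sided inference.

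Our guarantees concern expected loss in the stochastic setting, and they do not make the posterior of an arbitrary model efficiently computable. Three questions remain. For Hamming loss and an i.i.d. source, (2) and (3) give excess loss $O(\varepsilon^{1/4})$ at relative entropy rate $\varepsilon$, and we do not know whether this exponent is optimal. We have not characterized the channels with zero entries for which the conclusion holds. We also do not know which universal assignments give the individual-sequence guarantee of the DUDE.

## Appendix 1

*Proof of Corollary 2.* We use two facts from [11, Lemmas 2 and 5], in which $\mathbf D$ denotes relative entropy rate.

1. Almost surely, $\frac1n\log\frac{P_Z(Z^n)}{Q_Z(Z^n)}\to\mathbf D(P_Z\|Q_Z)$ uniformly over $Q\in\Theta_k$.
2. Almost surely, $\limsup_m\mathbf D(P_Z\|\hat Q_Z)\le\varepsilon_k$. Here $\varepsilon_k=H(X_0\mid X_{-k}^{-1})-H(X_0\mid X_{-\infty}^{-1})$, which tends to zero.

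Condition on $Z^m$, which fixes $\hat Q$. Apply Theorem 1(a) to the conditional laws of $X_{m+1}^n$ under $P$ and $\hat Q$, with $T$ a random residue class modulo $L$. For $i>m$, the predictors and posteriors in this conditional problem equal those of the full problem.

Now average over $Z^m$. By (8), the average of $\omega(T)$ is at most $\gamma(L)+o(1)$. The average relative entropy is at most
$$E\log\frac{P_Z(Z^n)}{\hat Q_Z(Z^n)}+m\log B .$$
The logarithm here is bounded in absolute value by $n\log B$. By the two facts and reverse Fatou, the displayed quantity is at most $n(\varepsilon_k+o(1))$.

Jensen's inequality now bounds the limiting expected value of $\chi$ over the positions $i>m$ by
$$2B\gamma(L)+B\sqrt{2L\varepsilon_k}.$$
The first $m$ positions add at most $\Lambda_{\max}m/n$ to the loss. Use Lemma 1 and (2), and let $k\to\infty$ and then $L\to\infty$. ∎

## Appendix 2

*Proof of Theorem 2(a).* Let $(X',Z)$ have the law $R$ from Lemma 3, and let $\bar d$ be the expected fraction of positions at which $X'$ and $Z$ differ. Use (5) with $T$ containing all indices and $c_i=a_i=(1/2,1/2)$. This gives the exact identity
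$$\chi=\frac{\bar d}{2\delta}+\frac{1-\bar d}{2(1-\delta)}-1=\kappa(\bar d-\delta).$$
Under the joint law $Q$, the disagreements are i.i.d. Bernoulli$(\delta)$. Data processing and convexity give
$$D_n=D(R\|Q)\ge n\,\mathrm{kl}(\bar d\|\delta).\tag{10}$$
This proves the upper bound.

For attainability, let $h$ be the binary entropy function. There is a code $\mathcal C\subseteq\{0,1\}^n$ with covering radius at most $d_0n$ and $\log|\mathcal C|=n(\log2-h(d_0))+o(n)$; see [6]. Let $Q$ be uniform on $\mathcal C$. For every $z$,
$$Q_Z(z)\ge|\mathcal C|^{-1}\delta^{d_0n}(1-\delta)^{(1-d_0)n}.$$
Hence $D_n\le n\,\mathrm{kl}(d_0\|\delta)+o(n)$.

The rate–distortion converse [7] gives
$$\log|\mathcal C|\ge I(X';Z)\ge n(\log2-h(\bar d)),$$
so $\bar d\ge d_0-o(1)$. Together with (10), this shows that $\bar d\to d_0$ and $D_n/n\to\mathrm{kl}(d_0\|\delta)$. ∎

*Proof of Theorem 2(b).* Use the alphabet $\{\pm1\}$ and put $\rho=1-2\delta$. Let $(U_n)$ be any universal assignment, put $w=e^{-\sqrt n}$, and define
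$$G_n(z)=(1-w)\,2^{-n}\Big(1+\rho\prod_jz_j\Big)+w\,U_n(z).$$
Since $G_n\ge wU_n$, this assignment is universal. Since $G_n\ge(1-w)(1-\rho)2^{-n}$, we have $D(P_Z\|G_n)=O(1)$.

Fix $i$. By Markov's inequality, with probability at least $1-2/n$ we have $U_n\le n2^{-n}$ both at $Z$ and at $Z$ with its $i$th sign flipped. On this event,
$$G_n(Z_i=y\mid Z_{-i})=\tfrac12\Big(1+\rho\,y\prod_{j\ne i}Z_j\Big)+o(1).$$
Multiplication by $\Pi^{-1}$ gives a vector within $o(1)$ of the point mass at $\prod_{j\ne i}Z_j$. The likelihood ratio of $Z_i$ is bounded, so for large $n$ the denoiser outputs this product. The product is independent of $X_i$, so the error rate tends to $1/2$. ∎

*Proof of Theorem 2(c).* Put $J=\lceil2^{n/2-n^{2/3}}\rceil$. Draw independent uniform words $x^{(j)}\in\{0,1\}^n$ for $j\ge J$. Let $Q$ select $x^{(j)}$ with probability $w_j\propto j^{-2}$, so that $w_j\ge J/(2j^2)$.

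Fix an output $z$ with $u$ unerased positions, and put $p=2^{-u}$. Each word is compatible with $z$ independently with probability $p$. Let $j_1$ be the first compatible index. Its mean is at most $J+1/p$, and $P_Z(z)/Q_Z(z)\le2pj_1^2/J$. By Jensen's inequality, the average over the words satisfies
$$E\log\frac{P_Z(z)}{Q_Z(z)}\le\log\frac{2(1+pJ)^2}{pJ}\le|\log(pJ)|+\log8 .$$
Since $u$ is Binomial$(n,1/2)$, the average of $D_n$ over the words is $O(n^{2/3})$.

The posterior weight of the first compatible index is $v=1/(1+V)$, where
$$V=j_1^2\sum_{j>j_1,\ j\text{ compatible}}j^{-2}.$$
We have $EV\le p\,Ej_1\le1+pJ$. By convexity, $Ev^2\ge1/9$ whenever $pJ\le1$. This condition holds with $P_Z$-probability tending to one.

Given the compatible indices, the bits of the corresponding words at an erased position are independent and uniform. The model's posterior mean there thus has mean squared distance at least $Ev^2/4$ from the true posterior mean $1/2$. The excess squared error, averaged over the words, is therefore at least $1/72-o(1)$.

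This excess error is bounded, so it exceeds a positive constant with probability bounded away from zero. By Markov's inequality, some such choice of words also has $D_n=O(n^{2/3})$. ∎

## Appendix 3

*Proof of Theorem 3.* By scaling, take $\sigma=1$. Put $\mu_P=Z-m_P(Z)$ and $\mu_Q=Z-m_Q(Z)$.

Given $Z$, draw $X'$ from the model's posterior, and put $\xi'=Z-X'$. Let $\eta$ be an independent standard Gaussian vector, and define
$$Y=Z+\sqrt t\,\eta,\qquad v=E[\xi\mid Y]=E[\mu_P\mid Y].$$
The added noise takes the place of the hidden set $T$; this is the Gaussian splitting device of [12]. As in Lemma 3, the law of $(X',\xi',\eta)$ is at relative entropy $D_n$ from $Q\otimes N(0,I)\otimes N(0,I)$.

The analogue of (6) is
$$E\|\mu_P-\mu_Q\|^2\le E\|\mu_P-v\|^2+2E\langle\mu_P-\mu_Q,v\rangle+2E\langle\mu_Q-\mu_P,\mu_Q\rangle.\tag{11}$$
We bound its three terms in reverse order.

*Third term.* Let $s=E\|\xi'\|^2/n$. Data processing and the maximum entropy property of the Gaussian give
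$$D_n\ge\frac n2(s-1-\log s)\ge\frac n2(\sqrt s-1)^2 .$$
In particular $s$ is finite, which justifies the integrations that follow. The Jacobian of $\mu_Q$ is $I-\operatorname{Cov}(\xi'\mid Z)$. By Stein's identity,
$$E\langle\mu_P,\mu_Q\rangle=E\langle\xi,\mu_Q\rangle=E\operatorname{div}\mu_Q=n-E\|\xi'\|^2+E\|\mu_Q\|^2 .$$
Consequently,
$$E\langle\mu_Q-\mu_P,\mu_Q\rangle=n(s-1)\le n\big(2\sqrt{2\varepsilon}+2\varepsilon\big).$$

*Second term.* The vector $\zeta=\sqrt t\,\xi-\eta$ has law $N(0,(1+t)I)$ and is independent of $(X,\xi+\sqrt t\,\eta)$. In particular it is independent of $Y$.

Under the reference product law, the same is true of $\zeta'=\sqrt t\,\xi'-\eta$. A law with mean $b$ has relative entropy at least $\|b\|^2/(2(1+t))$ from $N(0,(1+t)I)$. Data processing and the chain rule therefore give
$$E\big\|E[\zeta'\mid Y]\big\|^2\le2(1+t)D_n .$$
Since $E[\zeta\mid Y]=0$, we have $E[\zeta'\mid Y]=\sqrt t\,E[\mu_Q-\mu_P\mid Y]$. Also $v$ is a function of $Y$, and $E\|v\|^2\le n$. By Cauchy–Schwarz,
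$$E\langle\mu_P-\mu_Q,v\rangle\le n\sqrt{2(1+t)\varepsilon/t}\le2n\sqrt{\varepsilon/t}.$$

*First term.* We have $(1+t)\xi=(Y-X)+\sqrt t\,\zeta$. By the independence of $\zeta$,
$$\frac1nE\|\xi-v\|^2=\frac{\operatorname{mmse}_n(1+t)}{(1+t)^2}+\frac t{1+t}\le\operatorname{mmse}_n(1+t)+t .$$
Orthogonality gives $E\|\mu_P-v\|^2=E\|\xi-v\|^2-n\operatorname{mmse}_n(1)$.

Substitute the three bounds into (11). Since $4\sqrt{\varepsilon/t}+4\sqrt{2\varepsilon}+4\varepsilon\le14\sqrt{\varepsilon/t}$ for $\varepsilon,t\le1$, we obtain (9).

Finally, let the source be stationary with finite variance. Let $e(s)$ be the minimum mean squared error for $X_0$ given the entire noisy process at noise variance $s$. Comparison with finite windows, as in Theorem 1(c), shows that $\operatorname{mmse}_n(s)\to e(s)$.

By martingale convergence and density in $L^2$, $e(s)$ is the infimum of the risks of bounded continuous finite-window estimators. Each such risk is continuous in $s$, so $e$ is upper semicontinuous. Let $n\to\infty$ in (9), and then let $t\downarrow0$. ∎

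## References

[1] Z. Aharoni and H. D. Pfister, "Conservation laws for diffusion models," arXiv:2607.10067, 2026.

[2] D. Baron, "Information complexity and estimation," *Workshop on Information Theoretic Methods in Science and Engineering*, 2011.

[3] A. R. Barron, "Information-theoretic characterization of Bayes performance and the choice of priors in parametric and nonparametric problems," *Bayesian Statistics 6*, 1999.

[4] A. Barron, M. J. Schervish and L. Wasserman, "The consistency of posterior distributions in nonparametric problems," *Ann. Statist.*, 27(2), 1999.

[5] J. Chen and Y. Wu, "Sharp regret-Hellinger bounds for Gaussian empirical Bayes via polynomial approximation," arXiv:2605.02070, 2026.

[6] G. Cohen, I. Honkala, S. Litsyn and A. Lobstein, *Covering Codes*, North-Holland, 1997.

[7] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, Wiley, 1991.

[8] D. L. Donoho, "The Kolmogorov sampler," technical report, Stanford University, 2002.

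[9] A. E. Gelfand and D. K. Dey, "Bayesian model choice: asymptotics and exact calculations," *J. Roy. Statist. Soc. B*, 56(3), 1994.

[10] W. Jiang and C.-H. Zhang, "General maximum likelihood empirical Bayes estimation of normal means," *Ann. Statist.*, 37(4), 2009.

[11] T. Moon and T. Weissman, "Universal filtering via hidden Markov modeling," arXiv preprint, May 2006. Lemma numbers refer to this version.

[12] A. Nemirovski, "Topics in non-parametric statistics," *Lecture Notes in Mathematics* 1738, Springer, 2000.

[13] B. Ya. Ryabko, "Twice-universal coding," *Probl. Inform. Transm.*, 20(3), 1984.

[14] S. Verdú, "Mismatched estimation and relative entropy," *IEEE Trans. Inform. Theory*, 56(8), 2010.

[15] S. Verdú and T. Weissman, "The information lost in erasures," *IEEE Trans. Inform. Theory*, 54(11), 2008.

[16] T. Weissman and E. Ordentlich, "The empirical distribution of rate-constrained source codes," *IEEE Trans. Inform. Theory*, 51(11), 2005.

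[17] T. Weissman, E. Ordentlich, G. Seroussi, S. Verdú and M. Weinberger, "Universal discrete denoising: Known channel," *IEEE Trans. Inform. Theory*, 51(1), 2005.

[18] T. Weissman, E. Ordentlich, M. Weinberger, A. Somekh-Baruch and N. Merhav, "Universal filtering via prediction," *IEEE Trans. Inform. Theory*, 53(4), 2007.

[19] F. M. J. Willems, "The context-tree weighting method: Extensions," *IEEE Trans. Inform. Theory*, 44(2), 1998.

[20] P. Yan, J. Jeong, N. Sagan and T. Weissman, "Universal discrete filtering with lookahead or delay," arXiv:2501.10609, 2025.

[21] J. Yu and S. Verdú, "Schemes for bidirectional modeling of discrete stationary sources," *IEEE Trans. Inform. Theory*, 52(11), 2006.
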